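\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\def\tC{\widetilde C}\def\tD{\widetilde D}\def\tE{\widetilde E}
\def\W{\mathcal W}\def\cH{\mathcal H}\def\cS{\mathcal S}
\def\T{\mathcal T}\def\D{\mathcal D}\def\E{\mathbb E}
\def\tr{\mathop{\mathrm{tr}}}\def\CT{\mathop{\mathrm{CT}}}

\title{Bilaterally symmetric $k$-noncrossing partitions for $k\ge4$:\\
asymptotics and the absence of recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xin and Zhang proved that bilaterally symmetric $3$-noncrossing partitions are counted by a P-recursive sequence. For every $k\ge4$ we give an asymptotic expansion for the number of bilaterally symmetric $k$-noncrossing partitions. It contains an alternating term whose exponent differs from the leading one by an explicit irrational number. We deduce that the sequence is not P-recursive for $k=4$, $k=5$ and all $k\ge350$. If the height of the central Young diagram is also recorded, P-recursiveness fails for every $k\ge4$. We also treat enhanced crossings.
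\end{abstract}

\section{Introduction}

Draw a partition of $[n]$ by placing $1,\dots,n$ on a line and joining consecutive elements of each block by an arc. The partition is \emph{$k$-noncrossing} if there are no arcs $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k<j_1<\dots<j_k$. It is \emph{bilaterally symmetric}, or \emph{bi-symmetric}, if it is fixed by $i\mapsto n+1-i$.

A \emph{vacillating tableau} is a sequence of Young diagrams $\emptyset=\lambda^0,\dots,\lambda^{2n}=\emptyset$ in which odd steps delete at most one square and even steps add at most one. Chen et al.\ \cite{chen} put the $k$-noncrossing partitions of $[n]$ in bijection with such tableaux having at most $k-1$ rows. Reflecting the partition reverses the tableau \cite{kratt}, \cite[Theorem 1]{XZ}. A bi-symmetric partition is therefore encoded by $\lambda^0,\dots,\lambda^n$, where the \emph{central diagram} $\lambda^n$ is free.

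Let $\tC_k(n)$ count the bi-symmetric $k$-noncrossing partitions of $[n]$, and let $\tD_k(n)$ count those whose central diagram has at most $k-3$ rows. Xin and Zhang \cite{XZ} showed that $\tC_2(n)=\binom n{\lfloor n/2\rfloor}$. Their main result is that $\tC_3(2n)$ and $\tC_3(2n+1)$ satisfy explicit linear recurrences with polynomial coefficients, so that $\tC_3$ is \emph{P-recursive}. The numbers $\tD_3(2n)=\tD_3(2n-1)$ count all $3$-noncrossing partitions of $[n]$. They are P-recursive by work of Bousquet-M\'elou and Xin \cite{BX}, who conjectured that the number of all $k$-noncrossing partitions is not P-recursive for $k\ge4$. We know of no earlier result on the asymptotics or the P-recursiveness of $\tC_k$ for $k\ge4$. We prove the following, where $p_1=p_1(k)$ is a Dirichlet exponent defined in Section \ref{sec:walks}.

\begin{prop}\label{main}
Let $k\ge4$.
\begin{enumerate}
\item[a)] We have $\tC_k(n)\sim\kappa_k\,k^nn^{-p_1/2}$ for some $\kappa_k>0$.
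\item[b)] For each $\epsilon\in\{0,1\}$, the sequences $\tC_k(2n+\epsilon)$ and $\tD_k(2n+\epsilon)$ are not both P-recursive.
\item[c)] If $k=4$, $k=5$ or $k\ge350$, then $\tC_k(n)$ is not P-recursive.
\item[d)] If $k=4$ or $k\ge2600$, then neither $\tC_k(2n)$ nor $\tC_k(2n+1)$ is P-recursive.
\end{enumerate}
\end{prop}

For $6\le k\le349$ we do not obtain c). We show instead that a recurrence would force an exact coincidence between Dirichlet exponents (Corollary \ref{criterion}).

Bostan, Raschel and Salvy \cite{BRS} excluded recurrences for planar walks by showing that the leading exponent, given by Denisov and Wachtel \cite{DW}, is irrational. In higher dimensions this exponent comes from an eigenvalue whose arithmetic nature is usually unknown \cite{BPRT}. Hillairet, Jenne and Raschel \cite{HJR} therefore studied the second exponent. In the plane, logarithmic lower order terms were found in \cite{ENR}, and Zhu \cite{zhu} used such terms to exclude recurrences. We use a lower order term produced by endpoints near a face of codimension two. Its exponent, relative to the leading one, is explicit.

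Section \ref{sec:walks} states the expansion and derives Proposition \ref{main}. The expansion is proved in Section \ref{sec:exp}, and the exponents are estimated in Section \ref{sec:gap}. Section \ref{sec:enh} deals with enhanced crossings.

\section{Lattice Walks and an Asymptotic Expansion}\label{sec:walks}

Fix $k\ge4$ and put
\[ d=k-1,\qquad \theta=\arccos(1/d),\qquad \nu=2\pi/\theta . \]
Then $4<\nu<5.11$. The number $\nu$ is irrational, because $2\cos\theta=2/d$ is not an algebraic integer. Let $\W=\{x\in\mathbb R^d:x_1>\dots>x_d>0\}$, $W=\W\cap\mathbb Z^d$ and $\ell(x)=\sum x_i$. We identify a diagram $\lambda$ with the point $x_i=\lambda_i+d+1-i$ of $W$.

Let $A$ be the $0/1$ matrix on $W$ that adds at most one square, so that its transpose $A^*$ deletes at most one. Put $M=k^{-2}A^*A$ and $u_n=M^n1_\emptyset$. Since $A^*1_\emptyset=1_\emptyset$, we have
\begin{equation}\label{b}
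b_n^+:=\frac{\tC_k(2n+1)}{k^{2n}}=\sum_Wu_n,\qquad
b_n^-:=\frac{\tC_k(2n+2)}{k^{2n+1}}=\frac1k\sum_WAu_n .
\end{equation}
Extend functions on $W$ antisymmetrically to $\mathbb N^d$, with value $0$ on the coordinate hyperplanes. With $e_0=0$,
\begin{equation}\label{M}
Mf(x)=k^{-2}\sum_{0\le i,j\le d}f(x+e_i-e_j)\qquad(x\in W).
\end{equation}
We call the random walk on $\mathbb Z^d$ with these $k^2$ steps the \emph{free walk}. As a matrix on $W$, $M$ is nonnegative and is bounded by the transition matrix of the free walk. The generator of the limiting Brownian motion is
\[ \Delta=\frac1k\sum_i\partial_i^2-\frac1{k^2}\Big(\sum_i\partial_i\Big)^2 , \]
the Laplacian of the norm $|x|^2=k(\sum x_i^2+\ell^2)$.

Let $0<p_1<p_2\le p_3\le\cdots$ be such that $p_j(p_j+d-2)$ are the Dirichlet eigenvalues of $\W\cap\{|x|=1\}$. The eigenfunctions extend to harmonic functions $h_j$ on $\W$, homogeneous of degree $p_j$, with $h_1>0$. Put $\gamma_j=p_j-p_1$.

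\begin{prop}\label{expansion}
There are a constant $c\ne0$ and polynomials $\pi^\pm_{j,m}$ such that
\[
n^{p_1/2}\,b_n^\pm=\sum_{\gamma_j+m\le\nu+2}\frac{\pi^\pm_{j,m}(\log n)}{n^{(\gamma_j+m)/2}}
\ \pm\ \frac{c+o(1)}{n^{(\nu+2)/2}},
\]
where $j\ge1$ and $m\in\{0,2,3,4,\dots\}$. The polynomials $\pi^+_{j,0}$ and $\pi^-_{j,0}$ are equal constants, and $\pi^\pm_{1,0}>0$. Moreover, $\tD_k(2n+\epsilon)\sim c_\epsilon k^{2n}n^{-(p_1+\nu+2)/2}$ with $c_\epsilon>0$.
\end{prop}

\begin{prop}\label{gap}
If $k=4$, $k=5$ or $k\ge350$, then $\gamma_2>\nu$. If $k=4$ or $k\ge2600$, then no $\gamma_j$ equals $\nu+2$.
\end{prop}

An exponentially bounded P-recursive sequence of integers $a_n$ is the coefficient sequence of a $G$-function. By the theorems of Andr\'e, Chudnovsky and Katz, it has an asymptotic expansion in terms $\zeta^nn^{-\alpha}\log^ln$ with $\alpha\in\mathbb Q$; see \cite{garou,BRS}. Such expansions are unique, which gives the following fact.
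\begin{itemize}
\item[(G)] If $K^{-n}a_n=\sum_{\alpha\le\alpha_0}n^{-\alpha}\pi_\alpha(\log n)+o(n^{-\alpha_0})$, with finitely many polynomials $\pi_\alpha$, then $\pi_\alpha=0$ for every irrational $\alpha$.
\end{itemize}

\begin{cor}\label{criterion}
Let $k\ge4$. If no $\gamma_j$ lies in $\{\nu,\nu-1,\nu-2,\dots\}$, then $\tC_k(n)$ is not P-recursive. If in addition no $\gamma_j$ equals $\nu+2$, then $k^{2n}(\alpha b_n^++\beta b_n^-)$ is not P-recursive for any integers $\alpha\ne\pm\beta$.
\end{cor}
\begin{proof}
If $\tC_k$ is P-recursive, then so are $k^{2n+1}b_n^\pm$, and $p_1$ is rational by (G). In $b_n^+-b_n^-$ the terms with $m=0$ cancel, and no term with $m\ge2$ has $\gamma_j+m=\nu+2$. So the irrational exponent $(p_1+\nu+2)/2$ has coefficient $2c$, contrary to (G). In the second case, the exponents $p_1/2$ and $(p_1+\nu+2)/2$ have the nonzero coefficients $(\alpha+\beta)\pi^+_{1,0}$ and $(\alpha-\beta)c$, and they cannot both be rational.
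\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Part a) is the leading term of Proposition \ref{expansion}. Part b) follows from (G), since the two leading exponents differ by $1+\nu/2$. Parts c) and d) follow from Proposition \ref{gap} and Corollary \ref{criterion}.
\end{proof}

\section{Determining the Alternating Term}\label{sec:exp}

Write $x=(y,z)$ with $z=(x_{d-1},x_d)$. The \emph{edge} is the set of points $(y,0)$ with $y_1>\dots>y_{d-2}>0$. On functions of $z$, the operator $\Delta$ is the Laplacian of a plane in which the wedge $z_1>z_2>0$ has angle $\theta/2=\pi/\nu$. Let $\rho>0$ and $0<\omega<\pi/\nu$ be polar coordinates in this wedge. Then $\rho\asymp x_{d-1}$ on $\W$, and $V_0=\rho^\nu\sin\nu\omega$ is harmonic. For $|\beta|<\nu$, choose $\nu'\in(|\beta|,\nu)$ and put
\begin{equation}\label{B}
B_\beta=\rho^\beta\cos\big(\nu'(\omega-\tfrac\pi{2\nu})\big),\quad\text{so that}\quad
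B_\beta\asymp\rho^\beta,\quad -\Delta B_\beta=(\nu'^2-\beta^2)\rho^{-2}B_\beta .
\end{equation}
We need three lemmas.

\begin{lem}\label{barrier}
Let $R\ge1$ and $g_\beta=(\rho/R)^\beta e^{-2\ell/R}$ on $W$. For $|\beta|<\nu$ and $m=O(R^2)$,
\[ M^mg_\beta\le Cg_\beta,\qquad \sum_{i<m}M^ig_{\beta-2}\le CR^2g_\beta . \]
If also $\beta+2<\nu$ and $m\asymp R^2$, then $M^mg_\beta\le Cg_{\beta+2}$.
\end{lem}
\begin{proof}
Fix $z_0$ deep inside the wedge, and let $g=B_\beta(z+z_0)e^{-2\ell/R}\asymp R^\beta g_\beta$. Bound $M$ by the free walk. Taylor's formula and \eqref{B} give $Mg\le(1-c'\rho^{-2}+CR^{-2})g$ with $c'>0$. Iterating and telescoping this inequality gives the first two bounds. The third follows from $mM^mg_\beta\le C\sum_{i<m}M^ig_\beta$.
\end{proof}

Let $\cS^\beta$ consist of the antisymmetric functions on the closed orthant that are smooth where at most one coordinate vanishes and, for some $a>1/8$, satisfy
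\[ |\partial^\alpha\varphi|\le C_\alpha\,\rho^{\beta-|\alpha|}e^{-a|x|^2}\quad\text{on $\W$, for all $\alpha$.} \]
Let $\cS_0^\beta$ consist of those that vanish on the coordinate hyperplanes away from $\rho=0$. A ball about $x\in\W$ whose radius is a small multiple of $\min(\rho,(1+|x|)^{-1})$ meets at most one coordinate hyperplane. For the elliptic equations below, the bounds on derivatives therefore follow from the bound on the solution, by odd reflection in the walls $x_i=x_j$ and Schauder estimates in these balls.

Let $\cH=-\Delta-\frac12x\cdot\nabla$, where $x\cdot\nabla=\sum x_i\partial_i$. With Dirichlet conditions, $\cH$ is self-adjoint on $L^2(\W,e^{|x|^2/4}dx)$. Its eigenvalues are $(p_j+d)/2+i$ for $i\ge0$. Its eigenfunctions are $h_je^{-|x|^2/4}$ times Laguerre polynomials in $|x|^2/4$. They lie in $\cS_0^\nu$. Indeed, $|h_j|1_\W$ is subharmonic and vanishes outside $\mathbb R^{d-2}\times\text{wedge}$, so it is locally $O(\rho^\nu)$.

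\begin{lem}\label{solve}
Let $-\nu<\beta<4$, $\mu\in\mathbb R$ and $g\in\cS^{\beta-2}$. Then $g=(\cH-\mu)\varphi+\psi$ with $\varphi\in\cS_0^\beta$ and $\psi$ in the $L^2$ kernel of $\cH-\mu$.
\end{lem}
\begin{proof}
Take $a\in(1/8,1/4)$ admissible for $g$, and let $G=B_\beta e^{-a|x|^2}$. Then
\[ \cH G=\big((\nu'^2-\beta^2)\rho^{-2}+(a-4a^2)|x|^2+O(1)\big)G . \]
So there is a smooth, radial, compactly supported $\chi$ such that $\cH_1=\cH-\mu+\chi$ satisfies $\cH_1G\ge(c'\rho^{-2}+1)G$. In particular $\cH_1$ is coercive and obeys the maximum principle.

Solve $\cH_1\varphi=g$ on $\W\cap\{\rho>\varepsilon,|x|<1/\varepsilon\}$ with zero boundary values. The solutions are $O(G)$ uniformly, and a limit as $\varepsilon\to0$ lies in $\cS_0^\beta$. The remainder is $g-(\cH-\mu)\varphi=\chi\varphi\in\cS^\beta$. Thus the lemma for $\beta+2$ implies it for $\beta$, and we may assume $2\le\beta<4$.

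Now $g$ is in $L^2(e^{|x|^2/4}dx)$, and the Fredholm alternative gives $\psi$ and a locally bounded weak solution $\varphi$. We have $\cH_1\varphi=g-\psi+\chi\varphi$. The barrier with exponent $2$ gives $\varphi=O(\rho^2e^{-a|x|^2})$, and then the barrier with exponent $\beta$ gives $\varphi\in\cS_0^\beta$.
\end{proof}

Say that $F$ has \emph{edge limit} $e(y)V(z)$ of degree $\beta$ if, for each point $(y,0)$ of the edge,
\[ \varepsilon^{-\beta}F(y+\varepsilon y',\varepsilon z)\to e(y)V(z)\qquad(\varepsilon\to0), \]
with all derivatives in $(y',z)$, locally uniformly for $z\ne0$ in the closed wedge.

In the unimodular coordinates $m_i=x_i-x_{i+1}$, with $x_{d+1}=0$, the cone $\W$ is an orthant. For $\tau\in\{1,2\}^d$ put $W_\tau=\{x\in W:m_i\ge\tau_i\text{ for all }i\}$. Let $T_j$ be the part of degree $j$ of $\prod_iD_ie^{\tau_iD_i}/(e^{D_i}-1)$, where $D_i=\partial/\partial m_i$.

\begin{lem}\label{EM}
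Let $\beta>-2$ be a non-integer and $J=\lceil\beta+2\rceil$. If $|\partial^\alpha F|\le C_\alpha\rho^{\beta-|\alpha|}e^{-\ell/2}$ on $\W$, then
\[ \sum_{x\in W_\tau}F(x/R)=\sum_{j<J}R^{d-j}\int_\W T_jF+O(R^{d-2-\beta}). \]
If $F$ has edge limit $e(y)V(z)$ of degree $\beta$, the last term is $(\zeta_\tau(V)\int e\,dy+o(1))R^{d-2-\beta}$. The constant $\zeta_\tau(V)$ depends only on $V,\tau_{d-1},\tau_d$. The same formula, with the same constant, holds for sums over $z$ alone.
\end{lem}
\begin{proof}
The cubes $Q_x=m(x)-\tau+[0,1]^d$, $x\in W_\tau$, tile $\W$. The error
\[ \delta f(x)=f(x)-\int_{Q_x}\sum_{j<J}T_jf \]
vanishes on polynomials of degree less than $J$. For $f=F(\cdot/R)$ it is $O(R^{-\beta}\rho^{\beta-J}e^{-\ell/2R})$. This is Taylor's formula when $\rho$ is large. When $\rho$ is bounded, it holds because $\rho^{\beta-j}$ is locally integrable for $j<J$. Since $\beta-J<-2$, the bound is summable over $z$. Dominated convergence gives the rest, with $\zeta_\tau(V)=\sum_z\delta V(z)$.
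\end{proof}

\begin{proof}[Proof of Proposition \ref{expansion}]
\emph{Step 1: Approximate solutions.}
Expand $k^{-2}\sum_{i,j}e^{\partial_i-\partial_j}=1+\sum_{j\ge1}Q_j$, where $\partial_0=0$ and $Q_j$ has degree $2j$. Thus $Q_1=\Delta$. Put $\D_j=\partial_s^j/j!-Q_j$. Given an eigenfunction $\varphi$ of $\cH$ with eigenvalue $\mu$, we construct $U=U_0+U_1+U_2+U_3$ with
\begin{equation}\label{U}
U_j(s,x)=s^{-\mu-j}\sum_{l=0}^j\varphi_{j,l}(x/\sqrt s)\log^ls,\qquad
\varphi_{0,0}=\varphi,\quad \varphi_{j,l}\in\cS_0^{\nu-2(j-l)},
\end{equation}
such that $\sum_{i\le j}\D_{j-i+1}U_i=0$ for $j\le3$.

The equation for $j=0$ holds. For $j\ge1$ and $l<j$, the coefficient of $\log^ls$ reads
\[ (\cH-\mu-j)\varphi_{j,l}+(l+1)\varphi_{j,l+1}=g_{j,l}, \]
where $g_{j,l}\in\cS^{\nu-2(j-l)-2}$ is determined by $U_0,\dots,U_{j-1}$. Also $\varphi_{j,j}$ must lie in the kernel of $\cH-\mu-j$. Start with $\varphi_{j,j}=0$ and apply Lemma \ref{solve} for $l=j-1,\dots,0$, each time absorbing $\psi$ into $(l+1)\varphi_{j,l+1}$. This constructs $U$.

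Write $U(n)$ for $U(n,\cdot)$ restricted to $W$. By \eqref{M} and Taylor's formula, for $n\asymp R^2$,
\begin{equation}\label{res}
|U(n+1)-MU(n)|\le Cn^{-\mu-5}\big(g_{\nu-10}+g_{\nu-8}\log^3n\big).
\end{equation}
Since $\nu>4$, Lemma \ref{barrier} applies with $\beta=\nu-8$ and $\beta=\nu-6$. For $m\le n$ with $m\asymp n\asymp R^2$ it gives
\begin{equation}\label{duh}
|U(n)-M^{n-m}U(m)|\le Cn^{-\mu-4}\big(g_{\nu-8}+g_{\nu-6}\log^3n\big).
\end{equation}

\emph{Step 2: Edge limits.}
Take $\varphi=h_1e^{-|x|^2/4}$, with eigenvalue $\mu_1=(p_1+d)/2$. Near a point of the edge, $\W$ coincides with $\mathbb R^{d-2}\times\text{wedge}$. Separation of variables in a small ball shows that $\varphi$ has edge limit $e(y)V_0(z)$. We have $e>0$ because $h_1>0$, and $\int e<\infty$ because $\varphi\in\cS^\nu$.

We claim that $\varphi_{j,0}$ has edge limit $e(y)V_j(z)$, with $V_j$ homogeneous of degree $\beta=\nu-2j$. By \eqref{U} the rescaled functions are precompact. By induction on $j$, any limit $\Phi$ is $O(\rho^\beta)$, vanishes on both sides of the wedge, and satisfies $\Delta\Phi=-e(y)\sum_{i<j}Q_{j-i+1}V_i$. This problem has at most one solution. Indeed, fix a small $\delta>0$. The maximum principle on $\varepsilon<\rho<1/\varepsilon$ bounds the difference of two solutions by $\eta(B_{\beta-\delta}+B_{\beta+\delta})$ for every $\eta>0$. Uniqueness makes $\Phi/e(y)$ independent of $y$ and $y'$, and homogeneous in $z$.

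\emph{Step 3: Comparison with $u_n$.}
Choose $N\in(\nu+2,8)$ so that $\mu_*=\mu_1+N/2$ is not an eigenvalue of $\cH$. Let $\varphi^1,\dots,\varphi^q$ be a basis of eigenfunctions for the eigenvalues $\mu_1<\mu_2\le\dots\le\mu_q$ below $\mu_*$, with $\varphi^1$ as in Step 2. Let $U^1,\dots,U^q$ be given by Step 1. We show that there are constants $c_i$, with $c_1>0$, for which $r_n=u_n-\sum c_iU^i(n)$ satisfies
\begin{equation}\label{r}
|r_n|\le Cn^{-\mu_1}\Big(n^{-\nu/2}\rho^{\nu-8}+n^{-N/2}(\rho/\sqrt n)^{\nu-6}\Big)e^{-\ell/(2\sqrt n)} .
\end{equation}

Let $X=L^2(\W,e^{2\ell}dx)$. For $f$ on $W$ put $\iota_jf(x)=f(\lceil2^jx\rceil)$, rounding up in the coordinates $m_i$. Let $\T_j$ be the integral operator with kernel
\[ 2^{jd}M^{3\cdot4^j}(\lceil2^{j+1}x\rceil,\lceil2^jx'\rceil), \]
so that $\T_j\iota_j=\iota_{j+1}M^{3\cdot4^j}$. By \eqref{M}, $M^n$ is the antisymmetrized kernel of the free walk killed on the coordinate hyperplanes. Decompose the free walk at its exit time, and apply the local limit theorem and Donsker's theorem. This shows that the kernel of $\T_j$ converges pointwise to the Dirichlet heat kernel $e^{3\Delta}(2x,x')$ of $\W$, which is the kernel of $\T=4^{-\cH}$.

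The free walk also bounds these kernels by $C_\lambda e^{-\lambda|2x-x'|}$ for every $\lambda$. Since $\ell(x)-\ell(x')=\ell(2x-x')-\ell(x)$, dominated convergence gives $\T_j\to\T$ in Hilbert--Schmidt norm on $X$. The eigenfunctions of $\cH$ span a dense subspace of $X$. So the nonzero spectrum of the compact operator $\T$ on $X$ consists of the semisimple eigenvalues $4^{-\mu}$. Put $\sigma=4^{-\mu_*}$, and let $\Pi$ be the spectral projection onto the span of $\varphi^1,\dots,\varphi^q$.

For a sequence $v(n)$ of functions on $W$, put $\hat v_j=\iota_jM^{4^j/2}v(4^j/2)$. Then $\hat u_{j+1}=\T_j\hat u_j$. By \eqref{duh} and at most two applications of the last bound of Lemma \ref{barrier},
\[ \|\hat U^i_{j+1}-\T_j\hat U^i_j\|=O(j^34^{-j(\mu_i+4)})=O(\sigma^j). \]
Moreover $4^{j\mu_i}\hat U^i_j\to\varphi^i$. Indeed, the kernels converge as above, and $\rho$ is bounded below on $W$, so the terms $U_1,U_2,U_3$ are $O(n^{-\mu_i-1}g_{\nu-2}\log^3n)$. Hence no nontrivial combination of the $\hat U^i_j$ is $O(\sigma^j)$.

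For each $J$, choose a combination $v_j$ of the $q+1$ sequences $\hat u_j,\hat U^1_j,\dots,\hat U^q_j$, with a unit vector of coefficients, such that $\Pi v_J=0$. Put
\[ L=\max_{j_0\le j\le J}\sigma^{-j}\|v_j\|,\qquad \varepsilon=\sup_{j\ge j_0}\|\T_j-\T\| . \]
Then $\|v_{j+1}-\T v_j\|\le(\varepsilon L+C)\sigma^j$. Solve for $(1-\Pi)v_j$ forward from $j_0$, and for $\Pi v_j$ backward from $J$. This gives $L\le C'\varepsilon L+C(j_0)$, with $C'$ independent of $j_0$ and $J$. For a large fixed $j_0$, the number $L$ is therefore bounded in $J$. A limit of the coefficient vectors gives a nontrivial combination that is $O(\sigma^j)$, and it must involve $\hat u_j$. So $\|\hat r_j\|=O(\sigma^j)$ for suitable $c_i$.

For $2\cdot4^j\le n<8\cdot4^j$ and $m=4^j/2$, the kernel bound now gives $|M^{n-m}r_m|\le Cn^{-\mu_*}e^{-\ell/\sqrt n}$. The difference $r_n-M^{n-m}r_m$ is bounded by \eqref{duh}. This proves \eqref{r}.

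To see that $c_1>0$, fix $\mu'\in(\mu_1,\mu_2)$. The top eigenvalue of $\T$ is simple. So for large $j$ all $\T_j$ preserve a fixed narrow cone around $\varphi^1$, and they multiply the $\varphi^1$-component there by at least $4^{-\mu'}$. For a large $j_1$, this cone contains some $\iota_{j_1}f$ with $f\ge0$ supported in $\ell\le C2^{j_1}$. The function $u_{4^{j_1}}$ is positive on this finite set, so it dominates a positive multiple of $f$. Hence $\|\hat u_j\|\ge c'4^{-j\mu'}$. Thus $c_1\neq0$, and $c_1>0$ because $u_n\ge0$.

\emph{Step 4: Summation.}
Fix a point $(y,0)$ of the edge. By \eqref{U}, \eqref{r} and Step 2, the functions
\[ (m,y',z)\mapsto\frac{n^{\mu_1+\nu/2}}{c_1e(y)}\,u_{n+m}(\lceil\sqrt n\,y\rceil+y',z) \]
have subsequential limits, and each limit equals $V_0+\dots+V_3+O(\rho^{\nu-8})$. A limit satisfies the recurrence given by \eqref{M} for all $m\in\mathbb Z$, with no constraint on $y'$. The difference of two such limits is bounded. It is therefore zero, because the free walk leaves the wedge almost surely. So the limit exists and is a function $V(z)$ of $z$ alone. It is nonnegative, nonzero and invariant under the recurrence, so $V>0$ in the wedge.

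Diagrams with at most $k-3$ rows are those with $z=(2,1)$. Dominated convergence gives
\[ \sum_yu_n(y,2,1)\sim c_1V(2,1)\Big(\int e\Big)\,n^{-(p_1+\nu+2)/2}, \]
and $d-1$ times this for $Au_n$. This proves the statement on $\tD_k$.

Next sum $u_n$ over $W_\tau$, applying Lemma \ref{EM} to every term of \eqref{U}. The integrals $\int T_j\varphi_{i,l}$ give terms of the form $n^{-(p_{j'}+m)/2}\log^ln$ with $m\in\mathbb N$. Those with $m=0$ have no logarithm and do not depend on $\tau$. Those with $m=1$ vanish, since eigenfunctions vanish on $\partial\W$.

The error terms in Lemma \ref{EM} are $o(n^{-(p_1+\nu+2)/2})$, except for those of the functions $\varphi_{j,0}$ of Step 2. The second term of \eqref{r} contributes $O(n^{-(p_1+N)/2})$, because $\nu-6>-2$. The first is summable over $z$, so dominated convergence applies to it. The remaining contribution is therefore $(c_1Z_\tau\int e+o(1))n^{-(p_1+\nu+2)/2}$, where
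\[ Z_\tau=\sum_{j\le3}\zeta_\tau(V_j)+\sum_z(V-V_0-\dots-V_3)(z) \]
and $z$ ranges over $z_1-z_2\ge\tau_{d-1}$, $z_2\ge\tau_d$. Apply Lemma \ref{EM} in the plane to $V_je^{-z_1-z_2}$. It shows that $Z_\tau$ is the constant term, as $\varepsilon\to0$, of $\sum_zV(z)e^{-\varepsilon(z_1+z_2)}$, the larger terms being irrational powers of $\varepsilon$.

Let $S_+$ be this sum over $z_1>z_2>0$, and let $S'$ be its part with $z_1\ge z_2+2$. Put $S_-=(dS_++S')/k$. Note that $\sum_WAu_n=\sum_{i=0}^d\sum_{x,\,x+e_i\in W}u_n(x)$. Each inner sum is over some $W_\tau$, and only $i=d$ restricts $z$. By \eqref{b}, it remains to show that the constant terms of $S_+$ and $S_-$ are opposite and nonzero.

\emph{Step 5: The constant term.}
We determine $V$ by the kernel method, following the treatment of discrete harmonic functions in \cite{raschel}. In this step $x$ and $y$ are complex variables, and $a=k-2$. Extend $V$ antisymmetrically and put, for $|x|,|y|<1$,
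\[ H(x,y)=\sum_{i,j\ge1}V(i,j)x^iy^j,\qquad w(x)=(a+x)\sum_{i\ge1}V(i,1)x^i . \]
The recurrence for $V$ reads
\begin{equation}\label{kernel}
K(x,y)H(x,y)=w(x)-w(y),\qquad K=(a+x+y)(a+x^{-1}+y^{-1})-k^2 .
\end{equation}
With $X=\frac{1+x}{1-x}$ and $Y=\frac{1+y}{1-y}$, we have
\[ K=\frac{4d\,(X^2+Y^2-2XY\cos\theta-2+2\cos\theta)}{(X^2-1)(Y^2-1)} . \]
Define $x(\alpha)$ by $X=\cos\alpha/\cos(\theta/2)$. Then $K(x(\alpha),x(\alpha+\theta))=0$, and $|x(\alpha)|<1$ for $|\Re\alpha|<\pi/2$. So $w(x(\alpha))$ extends to an even entire function of period $\theta$.

Since $V(i,1)\asymp i^{\nu-1}$ for $i\ge2$, the function $w$ is unbounded and is $O((1-|x|)^{-\nu})$. Thus $w(x(\alpha))=O(e^{\nu|\Im\alpha|})$ for $|\Re\alpha|\le\theta/2$, and its Fourier series reduces to
\[ w(x(\alpha))=w_0+w_1\cos\nu\alpha,\qquad w_1\ne0 . \]
Put $\bar w=w-w_0$. Near $x=1$ we have $\bar w=(1-x)^{-\nu}f_1(x)+(1-x)^\nu f_2(x)$, with $f_1,f_2$ analytic.

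Let $t=e^{-\varepsilon}$, $\xi=x+x^{-1}$, $g_+=1$ and $g_-=(a+\xi)/k$. For $j\ge1$, the constant term of $(x^j-x^{-j})\frac{x+1}{x-1}$ is $2$. Hence
\[ S_\pm=\frac12\CT_x\ g_\pm\frac{x+1}{x-1}\,H(tx,t/x). \]
Write this as an integral over a circle just inside the unit circle. Insert \eqref{kernel}, and replace $x$ by $1/x$ in the term containing $\bar w(t/x)$. We find that $S_\pm$ is the sum of the residues of
\[ \frac{g_\pm\,(x+1)\,\bar w(tx)}{x(x-1)\big((a+t\xi)(a+\xi/t)-k^2\big)} \]
inside the unit circle, plus half the residues on it.

The poles on the circle are $1$ and two points $1\pm ic'\varepsilon+\cdots$ that are analytic in $\varepsilon$. Their residues are $\varepsilon^{-\nu}$ and $\varepsilon^\nu$ times Laurent series in $\varepsilon$, so they have no constant term. There is one pole inside the circle. At $\varepsilon=0$ it satisfies $a+\xi=-k$, so that $g_\pm=\pm1$, $X=\tan(\theta/2)$ and $\alpha=(\pi-\theta)/2$. Its residue tends to
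\[ \pm\frac{w_1\cos(\nu(\pi-\theta)/2)}{4k^2}=\mp\frac{w_1\cos(\pi\nu/2)}{4k^2}. \]
This is nonzero because $\nu$ is irrational.
\end{proof}

\section{Estimating the Dirichlet Exponents}\label{sec:gap}

For $t>0$, give $\mathbb R^d$ the squared norm $\sum(x_i-\ell/d)^2+\ell^2/(td)$. Its Laplacian is $\sum\partial_i^2-\kappa(\sum\partial_i)^2$, with $\kappa=(1-t)/d$. Let $p_j(t)$ be the corresponding exponents of $\W$, and put
\[ P_j(t)=p_j(t)+\frac{d-2}2,\qquad F_j(t)=\sqrt t\,P_j(t). \]
Up to scale, our norm is the case $t=1/k$.

Project the sphere radially to $\ell=1$, and use there the coordinates $y_i=\sqrt d\,(x_i-1/d)$. Then $y$ ranges over a fixed simplex on which $|y|^2:=\sum y_i^2\le d-1$. Write functions on the sphere as $(1+t|y|^2)^{(d-2)/4}g$. An integration by parts shows that $F_j(t)^2$ is the $j$th min-max value, on $H^1_0$, of
\begin{equation}\label{ray}
\frac{\int|\nabla g|^2+t\int\big((y\cdot\nabla g)^2-\frac{d(d-2)}4g^2\big)}{\int g^2/(1+t|y|^2)} .
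\end{equation}
This also defines $F_j(0)$.

\begin{lem}\label{mono}
The function $F_1$ is concave. For $0\le t\le t'$ and all $j$,
\[ \frac{1+(d-1)t}{1+(d-1)t'}\,F_j(t')\le F_j(t)\le F_j(t') . \]
\end{lem}
\begin{proof}
Hardy's inequality gives $\int(y\cdot\nabla g)^2\ge\frac{(d-1)^2}4\int g^2$. So the coefficient of $t$ in the numerator lies between $0$ and $(d-1)\int|\nabla g|^2$. Comparing numerators and denominators gives the two bounds. For fixed $g$, the quotient \eqref{ray} is a positive affine function of $t$ times a harmonic mean of positive affine functions. Its square root is therefore concave, and so is the infimum over $g$.
\end{proof}

The walls $x_d=0$ and $x_{d-1}=x_d$ meet at the angle $\frac12\arccos\frac\kappa{1-\kappa}$, and the other angles of $\W$ do not depend on $t$. So $\W$ is a Coxeter chamber of type $B_d$ when $\kappa=0$. For $d=3,4$ it has type $H_d$ when $\kappa=\sqrt5-2$. For a group with $r$ reflections and degrees $2,d_2,\dots,d_d$, the exponents are given by $\sum_jq^{p_j}=q^r/\prod_{i\ge2}(1-q^{d_i})$; see \cite{BB}.

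\begin{proof}[Proof of Proposition \ref{gap}]
\emph{The case $k=4$.}
Here $5.10<\nu<5.11$. Type $H_3$ occurs at $t'=7-3\sqrt5>1/4$, where $P_1,P_2,P_3$ are $15.5$, $21.5$, $25.5$. At $t=0$ we have the Dirichlet problem for half of an equilateral triangle of side $\sqrt2$, so $F_1(0)^2=56\pi^2/9$. At $t=1/4$, Lemma \ref{mono} gives
\[ 16.59<P_1<16.75,\qquad 22<P_2<23.23,\qquad P_3>26, \]
the first inequality coming from concavity on $[0,t']$. Hence $\nu<\gamma_2<\nu+2<\gamma_3$.

\emph{The case $k=5$.}
Here $\nu<4.77$. Type $H_4$ occurs at $t=(\sqrt5-2)^2<1/5$, where $P_2=73$. So $P_2(1/5)\ge73(5-2\sqrt5)>38.53$.

We bound $F_1$ by its tangent at $t=1$, where $F_1(1)=17$. Let $h=\prod x_i\prod_{i<j}(x_i^2-x_j^2)$. Pairing the equation of the ground state with $he^{-\sum x_i^2}$ gives, at $\kappa=0$,
\[ \frac{dp_1}{d\kappa}=\frac{\int_\W h\,(\sum\partial_i)^2h\;e^{-\sum x_i^2}}{2\int_\W h^2e^{-\sum x_i^2}} . \]
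Up to a constant, $he^{-\sum x_i^2/2}=\det(\phi_m(x_i))$, where $\phi_0,\dots,\phi_3$ are the first odd Hermite functions, normalized on $(0,\infty)$. We have $\phi_m'(0)^2=4a_m/\sqrt\pi$ with $(a_0,\dots,a_3)=(1,\frac32,\frac{15}8,\frac{35}{16})$. Integration by parts gives
\[ \beta_{mn}:=\langle\phi_m,(x+\partial)\phi_n\rangle=\frac{\phi_m'(0)\phi_n'(0)}{2(1+2(m-n))},\qquad \langle\phi_m,(x+\partial)^2\phi_m\rangle=0 . \]
Therefore
\[ \frac{dp_1}{d\kappa}=\sum_{m<n}(\beta_{mm}\beta_{nn}-\beta_{mn}\beta_{nm})
=\frac4\pi\sum_{m<n}a_ma_n\frac{4(m-n)^2}{4(m-n)^2-1}=\frac{607}{8\pi}. \]
Thus $F_1'(1)=\frac{17}2-\frac{607}{32\pi}$, and $P_1(1/5)\le\sqrt5\,(17-\frac45F_1'(1))<33.61$. Hence $\gamma_2>4.9>\nu$.

\emph{The case of large $k$.}
Now $t=1/k$ and $P=P_1(1/k)$.

\emph{Step 1: Passing to matrices.}
Give the Hermitian $d\times d$ matrices the squared norm $\tr X^2+(\tr X)^2$, and let $v=\prod_{i<j}(x_i-x_j)$. On unitarily invariant functions, written in terms of the eigenvalues, the Laplacian is $f\mapsto kv^{-1}\Delta(vf)$. So the $h_j/v$ give the invariant homogeneous Dirichlet harmonic functions of the positive definite cone. The positive one, $f=h_1/v$, has degree $q\ge1$, where $2P=2q+d^2-2$.

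The probability that Brownian motion from $X$ stays in this convex cone until time $s$ is log-concave in $X$ \cite{BL}. It is asymptotic to a constant times $f(X)s^{-q/2}$ \cite{BS}. So $f$ is log-concave.

Let $\Omega$ be the positive definite part of the unit sphere, with probability density proportional to $f^2$. The first nonzero eigenvalue of its weighted Laplacian on invariant functions is $\gamma_2(2P+\gamma_2)$. Log-concavity and homogeneity give $\nabla^2(-\log f)\ge q$ on the sphere. Hence $\mathrm{Ric}+\nabla^2(-\log f^2)\ge2P$.

\emph{Step 2: A second moment.}
Put $m=\sum x_i^2$. Consider a probability density $v^2G$ on the simplex $\{x_i>0,\ \ell=1\}$, where $G$ is Lipschitz and $(x_i-x_j)(\partial_i-\partial_j)G\le0$ for all $i,j$. The vector field $\xi_i=x_i^2-mx_i$ is tangent to the faces, and
\[ \xi\cdot\nabla G=\sum_{i<j}x_ix_j(x_i-x_j)(\partial_i-\partial_j)G\le0,\qquad
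\mathrm{div}(v^2\xi)=\big(2d-(d^2+1)m\big)v^2 . \]
The divergence theorem gives
\begin{equation}\label{m2}
\E\,m\le2/d .
\end{equation}
For $X\in\Omega$, the eigenvalues of $X/\tr X$ have such a density, with $G\propto f^2(1+m)^{-q-d^2/2}$, because $f$ is symmetric and log-concave. Write $X=zI_0+X_0$, where $I_0$ is the multiple of the identity of norm $1$ and $\tr X_0=0$. Then $\|X_0\|^2=(m-1/d)/(1+m)$ with $m\ge1/d$. So $\eta:=\E\|X_0\|^2\le1/k$.

\emph{Step 3: An upper bound for $P$.}
Take $g=v\prod x_i^{d/2}$ in \eqref{ray}, and put $T=\sum x_i^{-1}$ and $S=\sum x_i^{-2}$. For the density $g^2e^{-\ell}$ on the orthant, integration by parts gives
\[ \E T=1,\qquad \E(dT^2-S)=d,\qquad \E(dS-T^2)=1 . \]
So $\E(S-T^2/d)=1/d$ and $\E T^2=(d^2+1)/(d^2-1)$. For the density $g^2$ on $\ell=1$, these two moments are multiplied by $(2d^2-1)(2d^2-2)$. Since $v$ is harmonic on the simplex, and $y\cdot\nabla g=(d^2-d/2-T/2)g$, we get
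\[ \frac{\int|\nabla g|^2}{\int g^2}=\frac d4\,\E(S-T^2/d)\le d^4,\qquad \frac{\int(y\cdot\nabla g)^2}{\int g^2}\le3d^4 . \]
Also $\E|y|^2=d\,\E m-1\le1$ by \eqref{m2}. Jensen's inequality in the denominator of \eqref{ray} gives $P^2\le(d+2)(d+3)d^3$. So $Q=2P-1$ satisfies
\begin{equation}\label{Q}
d^2-1\le Q\le(2d+5)d^{3/2}.
\end{equation}

\emph{Step 4: Bochner's formula.}
We adapt to the sphere Klartag's proof of his improved Lichnerowicz inequality \cite{klartag}. Work first with Neumann conditions on the smooth convex invariant domain $\{\det X>\varepsilon(\tr X)^d\}\subset\Omega$, and let $\eta$ refer to this domain. Let $\Lambda$ be the first nonzero eigenvalue on all functions. Let $\varphi$ be any eigenfunction, with eigenvalue $\lambda>0$ and $\E\varphi^2=1$.

Bochner's formula, Step 1 and convexity of the boundary give $\E\|\nabla^2\varphi\|^2\le\lambda^2-2P\lambda$. Regard $\nabla\varphi$ as a matrix-valued function. Its derivative has squared norm $\|\nabla^2\varphi\|^2+\|\nabla\varphi\|^2$, and its mean is $\lambda\E(\varphi X)$. The Poincar\'e inequality for its coordinates therefore gives
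\begin{equation}\label{boch}
\Lambda\big(1-\lambda\|\E(\varphi X)\|^2\big)\le\lambda-Q .
\end{equation}
By invariance, the covariance of $X_0$ is the scalar $\eta/(d^2-1)$, and $X_0$ is uncorrelated with $z$. Moreover $\mathrm{Var}\,z\le\E\|\nabla z\|^2/\Lambda=\eta/\Lambda$. Taking $\lambda=\Lambda$ in \eqref{boch} gives
\[ \Lambda\ge\min\Big(\sqrt{Q(d^2-1)/\eta},\ Q/\eta\Big). \]
For invariant $\varphi$ we have $\|\E(\varphi X)\|^2\le\mathrm{Var}\,z$, and \eqref{boch} gives $\lambda(1+\eta)\ge Q+\Lambda$.

This bounds the Rayleigh quotient of $h_2/h_1$, minus its mean, from below. Let $\varepsilon\to0$, and use $\eta\le1/k$ and \eqref{Q}. We obtain
\[ \gamma_2\Big(1+\frac{1+\gamma_2}{d^2-1}\Big)\Big(1+\frac1k\Big)\ \ge\ 1+\Big(\frac{d^{3/2}}{2d+5}\Big)^{1/2}. \]
The right side exceeds $4.04$ for $k\ge350$ and $6.04$ for $k\ge2600$. This forces $\gamma_2>4.02$ and $\gamma_2>6.02$ respectively. Since $\nu<4.01$ for $k\ge350$, the proof is complete.
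\end{proof}

\section{Enhanced Crossings}\label{sec:enh}

In an \emph{enhanced} $k$-crossing one allows $i_k=j_1$. Let $\tE_k(n)$ count the bi-symmetric partitions of $[n]$ with no enhanced $k$-crossing. Xin and Zhang found recurrences for $\tE_3$ as well.

\begin{prop}
If $k=4$, $k=5$ or $k\ge350$, then $\tE_k(n)$ is not P-recursive. If $k=4$ or $k\ge2600$, then neither $\tE_k(2n)$ nor $\tE_k(2n+1)$ is P-recursive.
\end{prop}
\begin{proof}
These partitions correspond to palindromic hesitating tableaux with at most $d$ rows \cite{chen}, \cite[Section 4]{XZ}. A pair of hesitating steps adds a square, deletes a square, or adds one and then deletes one. Its matrix is $A^*A-1$. For odd $n$, the central pair adds and deletes the same square. Hence
\[ \tE_k(2n)=\sum_W(A^*A-1)^n1_\emptyset,\qquad \tE_k(2n+1)=\sum_W(A-1)(A^*A-1)^n1_\emptyset . \]
By \eqref{b},
\[ \sum_j\binom nj\tE_k(2j)=k^{2n}b_n^+,\qquad \sum_j\binom nj\tE_k(2j+1)=k^{2n}(kb_n^--b_n^+). \]
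The binomial transform preserves P-recursiveness, so Proposition \ref{gap} and Corollary \ref{criterion} apply.
\end{proof}

\section{Discussion}

For $k=3$ we have $\theta=\pi/3$ and $\nu=6$. The obstruction found here then disappears, in agreement with the recurrences of \cite{XZ}. By Proposition \ref{main} b), no larger $k$ gives P-recursive counts for every bound on the height of the central diagram.

We expect that $\tC_k(n)$ itself is P-recursive only for $k\le3$, but we have not proved this for $6\le k\le349$. The alternating term is present for these $k$ too. It could be cancelled only if some $p_j-p_1$ were exactly $\nu$ minus a nonnegative integer. It would therefore suffice to verify the inequality $p_2-p_1>\nu$ for these finitely many spherical simplices.

\end{document}
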